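\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\Cl}{\operatorname{Cliff}(C)}
\newcommand{\Cln}{\operatorname{Cliff}_n(C)}
\newcommand{\Clt}{\operatorname{Cliff}_2(C)}
\newcommand{\Clth}{\operatorname{Cliff}_3(C)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{{\mathcal O}_C}
\title[On a theorem of Lange, Mercat and Newstead]{On a theorem of Lange, Mercat and Newstead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the criterion of Lange, Mercat and Newstead for Mercat's conjecture to fail in rank 2 or 3, and of their result that it fails in rank 3 on a general curve of genus 9 or 11. Both follow from one minimality argument, which makes semistability automatic and treats the two genera together.
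\end{abstract}

\maketitle

\section{Introduction}

Lange, Mercat and Newstead showed in \cite[Theorem 3.6]{lmn} that, under certain conditions on the nets of least degree on a curve $C$, one of the higher Clifford indices $\Clt$, $\Clth$ is smaller than $\Cl$. They went on to obtain a stable bundle $E$ of rank $3$ and degree $2g-2$ with six sections on every curve of genus $9$ and Clifford index $4$, where the bundle is Mukai's \cite{mu1,mu2}, and on every Petri curve of genus $11$ \cite[Theorems 4.3 and 4.6]{lmn}. Its Clifford index is
$$\gamma(E)=\frac{2g-8}3<\frac{g-1}2=\Cl,$$
contrary to a conjecture of Mercat \cite{m}.

Their method is to build one extension $0\to F\to E\to A\to0$ of a line bundle by a bundle of rank $2$ and test it for semistability. The test succeeds when $\Clt=\Cl$, so the applications depend on a study of $\Clt$. In genus $11$ this involves determining the bundles which could violate the equality.

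Here we do not fix $F$ and $A$ in advance. If a line subbundle $N$ destabilises a non-trivial extension, the pair $(E/N,N)$ inherits the relevant properties of $(F,A)$, and $\deg N<\deg A$. So when $\deg A$ is as small as possible, the extension is semistable (Proposition \ref{key}). The main theorem (Theorem \ref{main}) follows in a few lines, without the results on dual spans which \cite{lmn} imports from \cite{cl}. The same proposition gives the bundles in genus $9$ and $11$ simultaneously (Theorem \ref{911}). For this we need no information on $\Clt$, and neither the lemma of Paranjape and Ramanan \cite{pr} nor Mumford's theorem on the deformation invariance of parity \cite{mm}. The two theorems use nothing deeper than Riemann--Roch and Serre duality.

The use of extensions, and of parity to find them, goes back to Mukai and to \cite{lmn}; what we add is the minimal choice. Section \ref{ques} gives more precise attributions and discusses later work using K3 surfaces.

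\section{Background and preliminaries}

We work with a smooth projective curve $C$ of genus $g\ge4$, with canonical bundle $K_C$, over an algebraically closed field of characteristic zero. Following \cite{cl}, for a bundle $E$ of rank $n$ and slope $\mu(E)=\frac1n\deg E$ we put
$$\gamma(E):=\mu(E)-\frac{2h^0(E)}n+2.$$
The bundle {\em contributes} to $\Cln$ if it is semistable with $\mu(E)\le g-1$ and $h^0(E)\ge2n$, and $\Cln$ is the least value of $\gamma$ on such bundles. Thus
\begin{equation}\label{contr}
\Cln\le\mu(E)-2\quad\text{whenever $E$ contributes to $\Cln$.}
\end{equation}
The case $n=1$ gives the classical index $\Cl$, and Mercat's conjecture, in the form \cite[Conjecture 9.3]{cl}, asserts that $\Cln=\Cl$ for all $n$.

Write $d_r$ for the least degree of a line bundle with $h^0\ge r+1$. Subtracting a point shows that $d_r<d_{r+1}$. One has $\Cl=\min\{d_r-2r\mid r\ge1,\ d_r\le g-1\}$, and $d_1$ is said to {\em compute} $\Cl$ if $d_1\le g-1$ and $\Cl=d_1-2$. To check that particular curves satisfy our hypotheses, we use the existence theorem of Brill--Noether theory \cite[Chapter V]{acgh}:
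\begin{equation}\label{bn}
d_r\le g+r-\left[\frac g{r+1}\right].
\end{equation}
The curve is {\em Petri} if $H^0(L)\otimes H^0(K_C\otimes L^*)\to H^0(K_C)$ is injective for all line bundles $L$. In that case $h^0(L)h^1(L)\le g$, so equality holds in \eqref{bn}. A general curve is Petri \cite{laz}.

The locus of stable bundles of rank $n$ and degree $d$ with $h^0\ge k$ is denoted by $B(n,d,k)$. Its {\em expected dimension} is $n^2(g-1)+1-k(k-d+n(g-1))$.

Let $L$ be a line bundle of degree $d_2$ with $h^0(L)=3$. It has no base points, by the definition of $d_2$, so evaluation of sections gives an exact sequence
\begin{equation}\label{span}
0\to E_L^*\stackrel{\iota}{\to}\cO^3\to L\to0.
\end{equation}
The {\em dual span} $E_L$ is a generated bundle of rank $2$ and determinant $L$. From \eqref{span} and its dual, $h^0(E_L^*)=0$ and $h^0(E_L)\ge3$.

\begin{lem}\label{net}
Let $L$ be as above.
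\begin{itemize}
\item[(i)] Every quotient line bundle of $E_L$ has degree at least $d_1$.
\item[(ii)] If $F$ is a bundle with $h^0(E_L\otimes F)>3h^0(F)$, there is a non-trivial extension $0\to F\to E\to L\to0$ with $h^0(E)\ge h^0(F)+3$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The quotient is generated, and it is non-trivial because $h^0(E_L^*)=0$. So it has $h^0\ge2$.

(ii) Comparing dimensions, some $\phi:E_L^*\to F$ does not extend to $\cO^3$. The push-out of \eqref{span} along $\phi$ is therefore non-trivial. Its middle term $E$ is the cokernel of $(\iota,-\phi):E_L^*\to\cO^3\oplus F$, and $H^0(\cO^3\oplus F)$ injects into $H^0(E)$ because $h^0(E_L^*)=0$.
\end{proof}

\section{The main theorem}\label{mainsec}

Assume that $3d_1>2d_2$. Fix line bundles $L_1$, $L_2$ of degree $d_2$ with $h^0(L_i)=3$, let $E_1$, $E_2$ be their dual spans, and put
$$\mu_0:=\frac{2d_2}3<d_1.$$
Call a pair $(F,A)$, consisting of a bundle of rank $2$ and a line bundle, {\em admissible} if
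\begin{itemize}
\item[(a)] $\det F\otimes A\simeq L_1\otimes L_2$;
\item[(b)] $h^0(F)+h^0(A)\ge6$;
\item[(c)] $A$ and all quotient line bundles of $F$ have degree greater than $\mu_0$.
\end{itemize}
Call it {\em minimal} if moreover $\deg A$ is least among admissible pairs. By Lemma \ref{net}(i), $(E_1,L_2)$ is admissible. Hence minimal pairs exist, and they have $\deg A\le d_2$.

For any admissible pair, $\deg F=3\mu_0-\deg A<2\mu_0$. Together with (c), this shows that
\begin{equation}\label{F}
F\text{ is stable and }\mu(F)<\mu_0.
\end{equation}

\begin{prop}\label{key}
Let $(F,A)$ be a minimal pair and
\begin{equation}\label{ext}
0\to F\to E\to A\to0
\end{equation}
a non-trivial extension with $h^0(E)\ge6$. Then $E$ is semistable of slope $\mu_0$.
\end{prop}
\begin{proof}
The slope is given by (a). A quotient line bundle of $E$ receives a non-zero map from $F$ or from $A$, so its degree is greater than $\mu_0$ by (c). Thus no subbundle of rank $2$ destabilises $E$.

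Suppose that $N\subset E$ is a line subbundle with $\deg N>\mu_0$. Then $(E/N,N)$ is admissible: (a) and (b) are clear, and quotients of $E/N$ are quotients of $E$, which gives (c). The map $N\to A$ is non-zero by \eqref{F}, and it is not an isomorphism because \eqref{ext} does not split. So $\deg N<\deg A$, contradicting minimality.
\end{proof}

\begin{thm}[{\cite[Theorem 3.6]{lmn}}]\label{main}
Assume that $d_1$ computes $\Cl$ and that $3d_1>2d_2$. If the dual spans of two line bundles $L_1$, $L_2$ of degree $d_2$ with $h^0(L_i)=3$ satisfy $h^0(E_2\otimes E_1)>9$, then
$$\min\{\Clt,\Clth\}<\Cl.$$
\end{thm}
\begin{proof}
We have $\mu_0<d_1\le g-1$ and $\mu_0-2<\Cl$. If some admissible pair has $h^0(F)\ge4$, then $\Clt<\Cl$ by \eqref{F} and \eqref{contr}.

Otherwise every admissible pair has $h^0(F)\le3$, hence $h^0(A)\ge3$ and $\deg A\ge d_2$. So $(E_1,L_2)$ is minimal and $h^0(E_1)=3$. Lemma \ref{net}(ii) gives a non-trivial extension of $L_2$ by $E_1$ with $h^0\ge6$. It is semistable of slope $\mu_0$ by Proposition \ref{key}, so $\Clth<\Cl$ by \eqref{contr}.
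\end{proof}

\section{Curves of genus $9$ and $11$}

In these genera we can arrange that $L_1\otimes L_2\simeq K_C$, and then {\em every} admissible pair has a non-trivial extension with six sections. We therefore never need to know which pair is minimal.

If $F$ has rank $2$ and $\det F\otimes A\simeq K_C$, the wedge product identifies $F\otimes A$ with $K_C\otimes F^*$. By Serre duality,
\begin{equation}\label{serre}
H^1(F)\simeq H^0(F\otimes A)^*,\qquad H^1(F\otimes A)\simeq H^0(F)^*.
\end{equation}

\begin{lem}\label{parity}
Let $F$, $G$ be bundles of rank $2$ with $\det F\otimes\det G\simeq K_C$ and $G$ generated. Then $h^0(F\otimes G)\equiv\deg F\bmod2$.
\end{lem}
\begin{proof}
A general section of $G$ vanishes nowhere, since the rank of $G$ exceeds $\dim C$. So there is an extension $0\to\cO\to G\to A\to0$ with $A=\det G$, of class $e\in H^1(A^*)$ say. After tensoring by $F$, the coboundary map $\delta:H^0(F\otimes A)\to H^1(F)$ is cup product with $e$. Under \eqref{serre}, $\delta$ is the bilinear form
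$$(s,t)\longmapsto (s\wedge t)\cup e\in H^1(K_C)$$
on $H^0(F\otimes A)$. This form is alternating, so its rank is even. Hence
$$h^0(F\otimes G)=h^0(F)+h^1(F)-\operatorname{rk}\delta\equiv\chi(F)\equiv\deg F\bmod2,$$
as claimed.
\end{proof}

\begin{thm}\label{911}
Let $g=9$ or $11$, and assume that $d_2=g-1$ and $3d_1>2g-2$. Then $C$ carries a stable bundle $E$ of rank $3$ and determinant $K_C$ with $h^0(E)\ge6$.
\end{thm}
\begin{proof}
Choose $L_1$ of degree $g-1$ with $h^0(L_1)=3$. By Riemann--Roch, $L_2:=K_C\otimes L_1^*$ has the same two properties, so Section \ref{mainsec} applies, with $\mu_0=\frac{16}3$ or $\frac{20}3$. Let $(F,A)$ be a minimal pair and write $a=\deg A$, $h=h^0(F)$. Then $6\le a\le d_2$, so $h^0(A)\le3$ and $h\ge3$.

It suffices to find a non-trivial extension \eqref{ext} with $h^0(E)\ge6$. Indeed, $E$ is then semistable by Proposition \ref{key}, and stable because its degree is prime to $3$.

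Suppose that $h=3$. Then $h^0(A)=3$, so $a=\deg F=g-1$, which is even. We have $H^0(A^*\otimes F)=0$ by \eqref{F}, so the exact sequence
$$0\to A^*\otimes F\to F^{\oplus3}\to E_A\otimes F\to0$$
gives $h^0(E_A\otimes F)\ge9$. By Lemma \ref{parity} the inequality is strict, and Lemma \ref{net}(ii) provides the extension.

Suppose that $h\ge4$. Since $\deg F=2g-2-a$, Riemann--Roch and \eqref{serre} give
$$h^1(F\otimes A^*)\ge3a,\qquad h^1(F)=a+h,\qquad h^1(F\otimes A)=h.$$
In particular non-trivial extensions exist, and if $h\ge6$ any of them will do. If $h=4$ or $5$, then by (b) we can choose non-zero $x,y\in H^0(A)$ spanning a space of dimension $6-h$. Multiplication by these sections gives a complex
$$H^1(F\otimes A^*)\xrightarrow{\ (x,y)\ }H^1(F)^{\oplus2}\xrightarrow{\ (y,-x)\ }H^1(F\otimes A).$$
The second map is surjective, since $y:F\to F\otimes A$ has torsion cokernel. So the first map has rank at most $2(a+h)-h=2a+h<3a$, and its kernel contains a non-zero class. In the corresponding extension both $x$ and $y$ lift to $E$, whence $h^0(E)\ge6$.
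\end{proof}

\begin{cor}\label{cor}
Let $C$ be a curve of genus $9$ with $\Cl=4$, or a Petri curve of genus $11$. Then
\begin{itemize}
\item[(i)] $\Cln\le\frac{2g-8}3<\Cl$ for every positive multiple $n$ of $3$;
\item[(ii)] $B(3,2g-2,6)\ne\emptyset$, although its expected dimension is $-11$ for $g=9$ and $-5$ for $g=11$.
\end{itemize}
\end{cor}
\begin{proof}
In genus $9$, \eqref{bn} gives $d_1\le6$ and $d_2\le8$, and $\Cl=4$ forces equality in both. In genus $11$, equality in \eqref{bn} gives $d_1=7$, $d_2=10$ and $\Cl=5$. So Theorem \ref{911} applies. For (i), apply \eqref{contr} to a direct sum of copies of $E$. For (ii), note that the expected dimension is $3g-38$.
\end{proof}

\begin{rmk}
Although the corollary does not require it, the bundle constructed has exactly six sections. It is enough to show that $h+h^0(A)\le6$. Line subbundles of $F$ have degree less than $d_1$ by \eqref{F}, hence $h^0\le1$. If $h>2j$, some non-zero section of $F$ vanishes at $j$ given points, so $F$ has a quotient line bundle of degree at most $\deg F-j$ with $h^0\ge h-1$.

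If $h\ge5$, take $j=2$. Since $\deg F\le[2\mu_0]\le g+2$, there is then a line bundle of degree $g$ with $h^0\ge4$, and its Serre dual shows that $d_2\le g-2$. If $h=4$ and $h^0(A)=3$, then $\deg F=g-1$, and $j=1$ again gives $d_2\le g-2$. Both cases contradict $d_2=g-1$.
\end{rmk}

\section{Questions and comments}\label{ques}

\noindent{\bf Comment 1.}
For $F=E_1$, the extensions in Lemma \ref{net}(ii) are those of \cite[Lemma 3.2]{lmn}, which follows Mukai \cite{mu2}. The congruence in Lemma \ref{parity} is known: Mukai used it in genus $9$, and in \cite[Proposition 4.1]{lmn} it is deduced from Mumford's theorem \cite{mm} by degeneration. The skew-symmetry behind it also underlies Mukai's Brill--Noether loci of type II \cite[\S6]{mu3}, and a similar derivation of parity from an alternating form attached to an extension occurs in \cite{lar}. The dimension count for $h=4,5$ in Theorem \ref{911} is a version of the pencil trick, which the proof of \cite[Theorem 4.6]{lmn} applies to a bundle of degree $13$ in genus $11$. Exchanging the two ends of a destabilising sequence is familiar from Langton's semistable reduction \cite{lan}.

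\medskip
\noindent{\bf Comment 2.}
Corollary \ref{cor} contains all the existence statements and upper bounds of \cite[Theorems 4.3 and 4.6]{lmn}. Those theorems also record lower bounds for $\Clth$. These come from \cite{cl1}, are independent of the main theorem and of the construction, and are not reproved here.

\medskip
\noindent{\bf Comment 3.}
More is known for curves on K3 surfaces. Farkas and Ortega \cite[Corollary 1.6]{fo} obtain $\Clth<\left[\frac{g-1}2\right]$ for such curves when $g=9$ or $g\ge11$, by restricting Lazarsfeld--Mukai bundles. Their argument uses Bogomolov instability and the lemma of Paranjape and Ramanan. Feyzbakhsh and Li \cite{fl} use Bridgeland stability to compute $\Cln$ for $g\ge n^2\ge4$ when $C$ generates the Picard group of the surface. Both approaches need the surface, so they do not give Theorem \ref{main}.

\begin{ques}
Do the hypotheses of Theorem \ref{main} always imply that $\Clth<\Cl$?
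\end{ques}

\noindent{\bf Comment.}
By the proof of the theorem, they do if no admissible pair has $h^0(F)\ge4$. Now a bundle of rank $2$ with $h^0\ge4$, all of whose line subbundles have $h^0\le1$, has degree at least $d_4$ \cite[Lemma 3.9]{pr}. In view of \eqref{F}, the answer is therefore yes when $3d_4\ge4d_2$, which recovers \cite[Corollary 3.8]{lmn}. We do not know the answer in general.

\end{document}
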